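\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Almost Fully Polynomial Approximation Schemes for Knapsack Problems in Linear Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the knapsack problem, with or without a bound on the number of selected items, when only linear storage is available. The known fully polynomial approximation schemes keep tables whose size is polynomial in $1/\varepsilon$, and the known linear-storage schemes are much slower. We come close to removing this trade-off. We give a randomized $(1-\varepsilon)$-approximation algorithm that uses $O(n)$ words for every $\varepsilon$ and runs in time $(1/\varepsilon)^{O(\log\log\log(1/\varepsilon))}$ times a polynomial in the input length. For integer programs with few constraints, the same method reduces exponentially the factor by which the exponent of the best polynomial-space algorithm exceeds that of dynamic programming.
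\end{abstract}

\section{Introduction}

An instance of the \textit{$k$-item Knapsack Problem} (kKP) consists of items $N=\{1,\ldots,n\}$ with positive integer profits $p_j$ and weights $w_j$, a capacity $c$ and a bound $k\le n$. The task is to
\begin{equation*}
\text{maximize }\sum_{j\in N}p_jx_j\quad\text{subject to}\quad\sum_{j\in N}w_jx_j\le c,\quad\sum_{j\in N}x_j\le k,\quad x\in\{0,1\}^N .
\end{equation*}
The case $k=n$ is the ordinary \textit{Knapsack Problem} (KP). We assume $w_j\le c$ for all $j$ and write $OPT$ for the optimal value. A feasible solution is \textit{$(1-\varepsilon)$-approximate} if its profit is at least $(1-\varepsilon)OPT$.

All input numbers have at most $b$ bits, and a machine word has $\Theta(b+\log(n/\varepsilon))$ bits. \textit{Linear storage} means $O(n)$ words, with a constant that does not depend on $\varepsilon$. Logarithms are binary. In asymptotic bounds each logarithm is taken to be at least $1$.

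\paragraph{Known Results}

Three lines of work are relevant.

\begin{enumerate}
\item \textit{Polynomial time approximation schemes} (PTAS) \textit{with linear storage}. The scheme of Caprara et al.\ \cite{CKPP} takes time $n^{O(1/\varepsilon)}$. Mastrolilli and Hutter \cite{MH} combined arithmetic and geometric rounding to reach $O(n+k(1/\varepsilon)^{O(1/\varepsilon)})$. Evaluating the dynamic program over rounded profits by Savitch's recursion \cite{Savitch} takes time $(n/\varepsilon)^{O(\log n)}$.

\item \textit{Fully polynomial time approximation schemes} (FPTAS). These go back to Ibarra and Kim \cite{IK}. For KP the time has been reduced to $\tilde O(n+1/\varepsilon^2)$ \cite{CLMZ,Mao}, and recent work goes below the quadratic bound \cite{AVW,CLMZ26}. For kKP, the FPTAS of \cite{MH} takes $O(n+k/\varepsilon^4+1/\varepsilon^5)$ time and $O(n+1/\varepsilon^4)$ space. Li and Lee \cite{LL} improved this to $\tilde O(n+z^2/\varepsilon^2)$ time and $O(n+z^2/\varepsilon)$ space, where $z=\min\{k,1/\varepsilon\}$. All these schemes store tables that grow polynomially with $1/\varepsilon$.

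\item \textit{Exact algorithms in small space}. Lokshtanov and Nederlof \cite{LN} and Kane \cite{Kane} replace the table by evaluations of a generating polynomial. For knapsack this needs small profits \emph{and} small weights. It does not yield an approximation scheme, since rounding the weights changes the feasible set. Integer programs in nonnegative variables with $m$ equations and coefficients bounded by $\Delta$ are solved by dynamic programming in time $(m\Delta)^{O(m)}$ \cite{EW}. Rohwedder and W\k{e}grzycki \cite{RW} solve them in polynomial space and time $(m\Delta)^{O(m(\log m+\log\log\Delta))}$. Both bounds omit a polynomial in the input length.
\end{enumerate}

\paragraph{New Results}

Mastrolilli and Hutter point out that the speed of an FPTAS is usually paid for in storage. We show that almost all of this speed is available in linear storage. Our randomized scheme for kKP, and hence for KP, uses $O(n)$ words and runs in time
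\begin{equation*}
O(n+k/\varepsilon^4)+b^{O(1)}\cdot(1/\varepsilon)^{O(\log\log\log(1/\varepsilon))}
\end{equation*}
(Theorem \ref{Th:kKP}). For integer programs we replace the factor $\log m+\log\log\Delta$ in the exponent of \cite{RW} by its logarithm (Theorem \ref{Th:IP}). Our exponent is still unbounded, so we do not obtain a linear-storage FPTAS. Unlike the algorithms of \cite{MH,RW}, ours are randomized.

The method has three parts. First, we solve a random block of items exactly by scaling the weights and hashing them modulo small primes. Hashing works only if few different weights can occur. Our main structural lemma shows that this holds for almost every block, at all scales simultaneously. Second, knowing the optimum on a block lets us predict it on the other items, and a better prediction lets us solve a larger block. After $O(\log\log(1/\varepsilon))$ such stages the whole optimum is known. Third, the outcome of the first $i$ stages is the lightest partial solution with a given profit and cardinality. Savitch's recursion can therefore be run over the stages instead of the items, which gives the third logarithm.

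Several ingredients are classical. We use bit scaling \cite{Gabow}, Kane's coefficient test \cite{Kane} and Ruzsa's covering argument \cite{Ruzsa}. The prediction step is the halving method \cite{Littlestone}, stopped at a random time as in \cite{HW}. Jain, Sah and Sawhney \cite{JSS} also use many independent copies to bound a number of subset sums, in a different setting.

\section{Scaling and prediction techniques\label{Sect:tech}}

We first treat the following exact problem. Each item has a nonnegative integer \textit{label} $a_j$ and a nonnegative integer weight $w_j$ of at most $b$ bits. A \textit{vector on} $U\subseteq N$ is an element $z\in\{0,1\}^U$. Its label is $a(z)=\sum_ja_jz_j$ and its weight is $w(z)=\sum_jw_jz_j$. Given a target $t^*$ that is the label of some vector on $N$, the \textit{labelled problem} asks for a lightest vector on $N$ with label $t^*$.

Let $s\ge\max\{n,4\}$ be a power of two larger than $\sum_ja_j$, and put $B=\log s$. Words now have $\Theta(b+B)$ bits. We break ties by using $2^nw_j+2^{j-1}$ in place of $w_j$; these numbers are computed when needed and are not stored. Distinct vectors on the same set then have distinct weights, so the optimal solution $x^*$ is unique. Write $x^*_U$ for its restriction to $U$.

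\begin{lemma}\label{Lem:restrict}
For every $U\subseteq N$, the vector $x^*_U$ is the lightest vector on $U$ with label $a(x^*_U)$.
\end{lemma}

\begin{proof}
A lighter one could be substituted into $x^*$.
\end{proof}

A deterministic computation is \textit{cheap} if it takes $(sb)^{O(1)}$ time and $O(n)$ words. A list of vectors is cheap if a cheap computation outputs its members one by one. We never store a list, but generate it again whenever it is needed.

\subsection{Tame blocks}

A \textit{block} is a set $U\subseteq N$ together with a partition into $P$ possibly empty \textit{pieces}. For an integer $\Gamma\ge0$, a vector $z$ on $U$ is \textit{$\Gamma$-good} if
\begin{equation*}
a(z)=a(x^*_U)\qquad\text{and}\qquad w(z)\le w(x^*_U)+\Gamma .
\end{equation*}
A vector on $U$ is \textit{$\Gamma$-mixed} if on each piece it agrees with some $\Gamma$-good vector, which may depend on the piece. The block is \textit{tame} if for every $\Gamma$ there is a set of at most $s^3$ numbers such that the weight of every $\Gamma$-mixed vector is within $2P^2\Gamma$ of one of them.

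\begin{lemma}\label{Lem:tame}
Among any collection of pairwise disjoint blocks, each having $P$ pieces, fewer than $P^2$ are not tame.
\end{lemma}

\begin{proof}
Let $F_Y(t)$ be the least weight of a vector on $Y$ with label $t$. Take $g$ of the blocks and a $\Gamma$-good vector on each. Let $\xi$ be the restriction of these vectors to a subset $Y$ of the union of the $g$ blocks. Then
\begin{equation}\label{Eq:near}
F_Y(a(\xi))\le w(\xi)\le F_Y(a(\xi))+g\Gamma .
\end{equation}
Otherwise, replacing $\xi$ by the lightest vector on $Y$ with the same label would contradict Lemma \ref{Lem:restrict} for the union of the blocks.

Let $A_{U,h}(\Gamma)$ be the set of restrictions of the $\Gamma$-good vectors on $U$ to its $h$-th piece. These sets are nonempty and grow with $\Gamma$. Put $\kappa=s^{1/P}$.

We build disjoint collections of blocks $I_1,\ldots,I_P$ and sets of integers $S_1,\ldots,S_P$. Initially $I_h=\varnothing$ and $S_h=\{0\}$. Consider $\Gamma=0,1,2,\ldots$ in turn. As long as there are an index $h$ and a block $U\notin I_1\cup\cdots\cup I_P$ such that the sumset satisfies
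\begin{equation*}
|S_h+a(A_{U,h}(\Gamma))|>\kappa|S_h|,
\end{equation*}
add $U$ to $I_h$ and replace $S_h$ by this sumset. Every element of $S_h$ is the label of a vector, so $|S_h|\le s=\kappa^P$. Hence $|I_h|<P$ throughout, and fewer than $P^2$ blocks are ever used. We show that any block $U$ that is never used is tame.

Fix $\Gamma$, and take $I_h$ and $S_h$ as they are after $\Gamma$ has been processed. Let $Y_h$ be the union of the $h$-th pieces of the blocks in $I_h$. Every $\sigma\in S_h$ is the label of a vector $\xi_{h,\sigma}$ on $Y_h$ that consists of pieces of $\Gamma$-good vectors, one from each block of $I_h$.

Choose a maximal set $T_h\subseteq A_{U,h}(\Gamma)$ for which the translates $a(y)+S_h$, $y\in T_h$, are pairwise disjoint. Since $U$ was not added, $|T_h|\le\kappa$.

Let $z=(z_1,\ldots,z_P)$ be $\Gamma$-mixed. By maximality, for each $h$ there are $y_h\in T_h$ and $\sigma_h,\sigma'_h\in S_h$ with
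\begin{equation*}
a(z_h)+\sigma_h=a(y_h)+\sigma'_h .
\end{equation*}
The vectors $(z_h,\xi_{h,\sigma_h})$ and $(y_h,\xi_{h,\sigma'_h})$ are defined on the same set, have the same label, and involve at most $P$ blocks. By (\ref{Eq:near}) their weights differ by at most $P\Gamma$. Put $\xi=(\xi_{h,\sigma_h})_h$ and $\xi'=(\xi_{h,\sigma'_h})_h$. Summing over $h$ gives
\begin{equation*}
\Big|w(z)-\sum_hw(y_h)-w(\xi')+w(\xi)\Big|\le P^2\Gamma .
\end{equation*}

The collections $I_h$ are disjoint, so each of their blocks contributes exactly one piece to $Y=\bigcup_hY_h$. Thus (\ref{Eq:near}) applies to $\xi$ and to $\xi'$, with $g<P^2$. It follows that $w(z)$ is within $2P^2\Gamma$ of
\begin{equation*}
\sum_hw(y_h)+F_Y(a(\xi'))-F_Y(a(\xi)).
\end{equation*}
This expression takes at most $\kappa^P\cdot s\cdot s=s^3$ values.
\end{proof}

\subsection{Scaling with modular tests}

We now solve a tame block, given a reference vector that is almost correct.

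\begin{lemma}\label{Lem:scale}
Given a block $U$ with $P\le n$ pieces and a vector $y$ on $U$, one can generate a cheap list of vectors on $U$ with the following property. If $U$ is tame and $x^*_U$ differs from $y$ in at most one item of each piece, then the list contains $x^*_U$.
\end{lemma}

\begin{proof}
An \textit{option} for a piece is the restriction of $y$ to that piece with at most one entry changed. There are at most $n+P$ options. A \textit{selection} $z=(z_1,\ldots,z_P)$ consists of one option per piece. Choose $W=O(b+n)$ with $\sum_jw_j+4P<2^W$. The \textit{value} of $z$ at scale $\tau$ is $v_\tau(z)=\sum_h\lfloor w(z_h)/2^\tau\rfloor$. It satisfies
\begin{equation}\label{Eq:value}
v_\tau(z)\le w(z)/2^\tau<v_\tau(z)+P,\qquad 2v_{\tau+1}(z)\le v_\tau(z)\le2v_{\tau+1}(z)+P .
\end{equation}

\emph{The test.} Fix a label $t$, a scale $\tau$ and a set $\mathcal O$ of options. For $o\in\mathcal O$ and an integer $v$, we want to know whether some selection from $\mathcal O$ contains $o$, has label $t$ and has value $v$.

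Put $K=18P^3s^3$. We \textit{accept} $(o,v)$ if, for each of the first $KW$ primes $q$, some selection from $\mathcal O$ contains $o$, has label $t$ and has value congruent to $v$ modulo $q$. This gives the correct answer whenever $0\le v<2^W$ and the selections from $\mathcal O$ have at most $K$ different values. Indeed, each nonzero difference between a value and $v$ has fewer than $W$ prime factors, so one of the primes divides none of these differences.

The question for a single $q$ is decided as in \cite{Kane}. Remove the other options from the piece of $o$, and let
\begin{equation*}
G(X)=\prod_{h=1}^P\ \sum_{o'\in\mathcal O\text{ for piece }h}X^{\,a(o')+s\cdot(\lfloor w(o')/2^\tau\rfloor\bmod q)} .
\end{equation*}
Its degree is below $sPq$, and its coefficients are integers in $[0,2^n]$. We must decide whether the coefficient of $X^e$ is nonzero for some $e=t+sv'$ with $0\le v'<Pq$ and $v'\equiv v\pmod q$. Modulo a prime $\ell>sPq+1$, this coefficient equals $-\sum_{\zeta=1}^{\ell-1}\zeta^{-e}G(\zeta)$. Trying the first $n+1$ such primes shows whether it vanishes. So the test is cheap.

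\emph{The procedure.} Do the following for each $t\in\{0,\ldots,s-1\}$. Start with $\mu=0$ and with $\mathcal O$ containing all options. For $\tau=W,W-1,\ldots,0$, test all pairs $(o,v)$ with $o\in\mathcal O$ and $2\mu\le v<2\mu+4P$. If none is accepted, abandon $t$. Otherwise let $\mu$ be the smallest accepted $v$, and keep the options that were accepted with some $v<\mu+P$. After the round $\tau=0$, output a selection whose options were all accepted with value $\mu$, if there is one. Tests are repeated instead of stored, so the procedure is cheap on every input.

\emph{Correctness.} Assume the hypotheses of the lemma and let $t=a(x^*_U)$. We show that after round $\tau$:
\begin{enumerate}
\item[(i)] $x^*_U$ is a selection from $\mathcal O$, and $v_\tau(x^*_U)<\mu+P$;
\item[(ii)] every selection from $\mathcal O$ with label $t$ has $v_\tau\ge\mu$;
\item[(iii)] every option in $\mathcal O$ is a piece of a $(2P\cdot2^\tau)$-good vector.
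\end{enumerate}
Statements (i) and (ii) hold at the start, with $\tau=W+1$.

The tests of round $\tau$ are correct. By (i), (ii) and (\ref{Eq:value}), the tested values are below $v_\tau(x^*_U)+4P<2^W$. In round $W$ all selections have value zero. In a later round, (iii) shows that all selections from $\mathcal O$ are $(4P\cdot2^\tau)$-mixed. By tameness and (\ref{Eq:value}), they have at most $s^3(16P^3+P+1)\le K$ different values.

At the beginning of the round, every selection from $\mathcal O$ with label $t$ has $v_\tau\ge2\mu$, and $v_\tau(x^*_U)<2\mu+3P$. Hence the new value $\mu'$ is the true minimum, and all of $\mu',\ldots,\mu'+P-1$ are tested. This gives (ii). If $z$ attains the minimum, then Lemma \ref{Lem:restrict} and (\ref{Eq:value}) give
\begin{equation*}
v_\tau(x^*_U)\le w(x^*_U)/2^\tau\le w(z)/2^\tau<\mu'+P,
\end{equation*}
which gives (i). Every option that is kept belongs to a selection with label $t$ and weight below $2^\tau(\mu'+2P)\le w(x^*_U)+2P\cdot2^\tau$. This gives (iii).

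At $\tau=0$ the value is the weight, so $x^*_U$ is the only selection with label $t$ and value $\mu$. It is therefore output.
\end{proof}

\subsection{Prediction}

A \textit{predictor} $\pi$ on a set of items assigns to each item $j$ a probability distribution $\pi_j$ on $\{0,1\}$. Our probabilities will be ratios of integers not exceeding $s$, so a predictor occupies $O(n)$ words. The \textit{loss} of $\pi$ on a set $V$ is
\begin{equation*}
\sum_{j\in V}\log\frac1{\pi_j(x^*_j)} .
\end{equation*}

Let $N'\subseteq N$ and $1\le u<|N'|$. Suppose that a fixed rule assigns to each $u$-element set $V\subseteq N'$ a cheap list $\mathcal L(V)$ of vectors on $V$. Order $N'$ uniformly at random and draw $r$ uniformly from $\{0,\ldots,u\}$. Let $U$ be the set of the first $u$ items and $R$ the set of the first $r$ items.

\begin{lemma}\label{Lem:predict}
There is a cheap computation that turns a vector $z$ on $R$ into a predictor on $N'\setminus U$, with the following property. For $z=x^*_R$, the probability that both $x^*_U\in\mathcal L(U)$ and the loss on $N'\setminus U$ exceeds $4nB/u$ is at most $1/4$.
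\end{lemma}

\begin{proof}
Let $V\subseteq N'$ have $u+1$ items. Call a vector on $V$ a \textit{candidate} if, for some $j\in V$, its restriction to $V\setminus\{j\}$ is in $\mathcal L(V\setminus\{j\})$. Let $\mathcal F(V)$ contain, for each label that occurs, the lightest candidate with that label. This list is cheap, has at most $s$ members, and depends only on the set $V$.

For $j\in N'\setminus U$, consider the members of $\mathcal F(U\cup\{j\})$ that agree with $z$ on $R$. Let $\pi_j$ be the distribution of their $j$-th entries, or the uniform distribution if there are no such members.

Take $z=x^*_R$. For $j\in N'\setminus U$ and $V=U\cup\{j\}$, put $\lambda_j=\log(1/\pi_j(x^*_j))$ if $x^*_V\in\mathcal F(V)$, and $\lambda_j=0$ otherwise. If $x^*_U\in\mathcal L(U)$, then $x^*_V$ is a candidate for every $j$, and it belongs to $\mathcal F(V)$ by Lemma \ref{Lem:restrict}. In that case the loss equals $\sum_j\lambda_j$.

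Let $j$ be the item in a fixed position after $U$, and condition on a value of the set $V$ with $x^*_V\in\mathcal F(V)$. Given $r$, the pair $(R,j)$ is distributed as the set of the first $r$ items, together with the next item, in a uniformly random ordering of $V$. For such an ordering, let $n_r$ be the number of members of $\mathcal F(V)$ that agree with $x^*$ on the first $r$ items. Then $n_0\le s$ and $n_{u+1}=1$, so
\begin{equation*}
\mathbb E[\lambda_j\mid V]=\frac1{u+1}\,\mathbb E\sum_{r=0}^u\log\frac{n_r}{n_{r+1}}\le\frac B{u+1}.
\end{equation*}
Hence $\mathbb E\sum_j\lambda_j\le nB/u$, and Markov's inequality completes the proof.
\end{proof}

\section{An improved linear-storage PTAS for kKP}

We begin with an algorithm for the labelled problem. It works in stages $1,\ldots,L$. Stage $i$ handles $u_i$ new items, and $H_i$ is the bound on the loss that we aim for after that stage. Put $H_0=n$. With $H=H_{i-1}$, stage $i$ is of one of three types.

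\begin{enumerate}
\item If $H\ge(512B)^{14}$, the stage is \textit{large}. Put
\begin{equation*}
u_i=\lceil nH^{-6/7}\rceil,\qquad P_i=\lceil H^{1/3}\rceil,\qquad H_i=\lfloor H^{13/14}\rfloor .
\end{equation*}
\item If $104B<H<(512B)^{14}$, the stage is \textit{small}. Put $u_i=\lceil12nB/H\rceil$ and $H_i=\lfloor H/2\rfloor$.
\item If $H\le104B$, the stage is the \textit{last} one, and it takes all remaining items.
\end{enumerate}

There are $O(\log\log n)$ large stages and $O(\log B)$ small ones. Every stage before the last at least halves $H$. Therefore
\begin{equation}\label{Eq:L}
L=O(\log\log s)\qquad\text{and}\qquad2^L\le2n .
\end{equation}
Since $H\le n$, we have $u_i\le2nH^{-6/7}$ in a large stage and $u_i\le13nB/H$ in a small one. Summing the two geometric series shows that each type uses at most $n/4$ items. So at least $n/2$ items are left for the last stage. Finally,
\begin{equation}\label{Eq:H}
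4nB/u_i\le H_i\qquad(i<L).
\end{equation}
In a small stage the left side is at most $H/3$. In a large stage it is at most $4BH^{6/7}\le H^{13/14}/128$.

\paragraph{Random choices.}
Order $N$ uni\-form\-ly at random and cut the order into consecutive sets $U_1,\ldots,U_L$ of sizes $u_1,\ldots,u_L$. Put $D_i=U_1\cup\cdots\cup U_i$ and $D_0=\varnothing$. For $i<L$, draw $r_i$ uniformly from $\{0,\ldots,u_i\}$, and let $R_i$ consist of the first $r_i$ items of $U_i$. For each large stage, draw $\chi_i:N\to\{1,\ldots,P_i\}$ from a universal hash family \cite{CW}. It takes $O(1)$ words, and two given items collide with probability at most $1/P_i$. All these choices are independent.

\paragraph{Successors.}
Given a predictor $\pi^{i-1}$ on $N\setminus D_{i-1}$, we define a list $\mathcal L_i(V)$ for each $V\subseteq N\setminus D_{i-1}$.

In a large stage, split $V$ into pieces according to $\chi_i$. Let $y_j$ be the more probable value under $\pi^{i-1}_j$, with ties resolved in favour of $0$. Then $\mathcal L_i(V)$ is the list of Lemma \ref{Lem:scale}.

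In any other stage, $\mathcal L_i(V)$ consists of all vectors $z$ on $V$ with
\begin{equation*}
\prod_{j\in V}\pi^{i-1}_j(z_j)\ge s^{-104}.
\end{equation*}
We generate it by depth-first search, discarding a partial vector once its probability falls below $s^{-104}$. At most $s^{104}$ partial vectors of each length survive, and the exact product fits in $O(n)$ words. So this list is cheap as well.

A vector $z$ on $D_i$, $i<L$, determines predictors $\pi^0,\ldots,\pi^i$ as follows. The predictor $\pi^0$ is uniform. For $g=1,\ldots,i$, the predictor $\pi^g$ is obtained from Lemma \ref{Lem:predict}, applied to $N'=N\setminus D_{g-1}$, the rule $\mathcal L_g$ and the restriction of $z$ to $R_g$. The \textit{successors} of $z$ are the vectors on $D_{i+1}$ that extend $z$ by a member of $\mathcal L_{i+1}(U_{i+1})$.

The predictors are recomputed from $z$ one after another, and only two are held at a time. Hence the successors of any $z$ form a cheap list.

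\paragraph{The algorithm.}
For $0\le i<j\le L$, a vector $z$ on $D_i$ and a label $t$, the procedure $\mathrm{Best}(z,i,j,t)$ returns either a vector on $D_j$ with label $t$ or nothing.

If $j=i+1$, it returns the lightest successor of $z$ with label $t$. Otherwise it puts $g=\lfloor(i+j)/2\rfloor$ and returns the lightest of the vectors
\begin{equation*}
\mathrm{Best}\big(\mathrm{Best}(z,i,g,t'),\,g,\,j,\,t\big),\qquad t'=0,\ldots,s-1,
\end{equation*}
ignoring calls that return nothing. The algorithm has three steps.

\begin{enumerate}
\item[(S-1)] Make the random choices and store them.
\item[(S-2)] Call $\mathrm{Best}(\varnothing,0,L,t^*)$, where $\varnothing$ is the empty vector.
\item[(S-3)] Perform (S-1) and (S-2) independently $2^L$ times, and return the lightest vector found.
\end{enumerate}

\subsection{Analysis of the Algorithm}

We first show that the restrictions of $x^*$ have a fair chance of forming a chain of successors.

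\begin{lemma}\label{Lem:chain}
With probability at least $2^{-(L-1)}$, the vector $x^*_{D_i}$ is a successor of $x^*_{D_{i-1}}$ for all $i=1,\ldots,L$.
\end{lemma}

\begin{proof}
Consider the predictors and lists determined by the restrictions of $x^*$. Say that stage $i<L$ \textit{succeeds} if $x^*_{U_i}\in\mathcal L_i(U_i)$ and the loss of $\pi^i$ on $N\setminus D_i$ is at most $H_i$. The loss of $\pi^0$ is $n=H_0$.

Condition on the choices for the stages before $i$, and suppose that all those stages succeed. Then $\pi^{i-1}$ is fixed and has loss at most $H=H_{i-1}$ on $N'=N\setminus D_{i-1}$. The order of $N'$ is uniformly random, and $|N'|\ge n/2$. We claim that
\begin{equation}\label{Eq:list}
\Pr[x^*_{U_i}\in\mathcal L_i(U_i)]\ge3/4 .
\end{equation}

\emph{Small stage.} The expected loss of $\pi^{i-1}$ on $U_i$ is at most $2u_iH/n\le26B$. With probability at least $3/4$ it is at most $104B$, which is the condition for membership in the list.

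\emph{Large stage.} Call $j\in N'$ a \textit{mistake} if $y_j\ne x^*_j$. Each mistake contributes at least $1$ to the loss, so there are at most $H$ of them. The probability that some piece of $U_i$ contains two mistakes is at most
\begin{equation*}
\frac{H^2}2\Big(\frac{2u_i}n\Big)^2\frac1{P_i}\le8H^{-1/21}\le\frac18 .
\end{equation*}

For the analysis only, cut the beginning of the order of $N'$ into
\begin{equation*}
M=\lfloor n/(2u_i)\rfloor\ge H^{6/7}/5
\end{equation*}
consecutive blocks of size $u_i$, with pieces given by $\chi_i$. The first block is $U_i$. For fixed $\chi_i$ these blocks are identically distributed, and whether a block is tame does not depend on the other blocks. By Lemma \ref{Lem:tame}, the probability that $U_i$ is not tame is at most
\begin{equation*}
P_i^2/M\le20H^{-4/21}\le1/8 .
\end{equation*}
Lemma \ref{Lem:scale} now gives (\ref{Eq:list}).

Apply Lemma \ref{Lem:predict}, after fixing $\chi_i$ in the case of a large stage. Together with (\ref{Eq:H}) and (\ref{Eq:list}), it shows that stage $i$ succeeds with conditional probability at least $1/2$. If all stages before the last succeed, then the loss on $U_L$ is at most $104B$, so $x^*_{U_L}\in\mathcal L_L(U_L)$.
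\end{proof}

The search may meet many vectors that are not restrictions of $x^*$, and their predictors may be useless. They cannot displace the correct chain.

\begin{lemma}\label{Lem:best}
If the event of Lemma \ref{Lem:chain} occurs, then for all $i<j$
\begin{equation*}
\mathrm{Best}\big(x^*_{D_i},i,j,a(x^*_{D_j})\big)=x^*_{D_j}.
\end{equation*}
\end{lemma}

\begin{proof}
All vectors compared by this call are vectors on $D_j$ with label $a(x^*_{D_j})$. By Lemma \ref{Lem:restrict}, it suffices that $x^*_{D_j}$ is one of them. For $j=i+1$ this is the hypothesis. Otherwise it follows by induction on $j-i$, taking $t'=a(x^*_{D_g})$.
\end{proof}

Thus step (S-3) returns $x^*$ with probability at least $1-e^{-2}>2/3$.

The recursion has depth $\lceil\log L\rceil$, and each call makes at most $2s$ further calls. By (\ref{Eq:L}), the running time is
\begin{equation*}
(2s)^{\lceil\log L\rceil}(sb)^{O(1)}=b^{O(1)}s^{O(\log\log\log s)} .
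\end{equation*}

The random choices take $O(n+L)=O(n)$ words. Each active call holds $O(1)$ vectors of $n$ bits and $O(1)$ counters. Since $\log L=O(\log n)$ and a word has $\Omega(\log n)$ bits, the whole stack takes $O(n)$ words. Only one successor computation runs at a time, and it also takes $O(n)$ words. This establishes the following result.

\begin{theorem}\label{Th:label}
The labelled problem can be solved with probability at least $2/3$ in time $b^{O(1)}s^{O(\log\log\log s)}$, using $O(n)$ words. Any vector returned has the required label. The bounds on time and storage hold for every execution, even if no vector has the required label.
\end{theorem}

\subsection{From labels to profits}

Consider an instance of kKP and $0<\varepsilon\le1/2$. If $n\ge1/\varepsilon^4$, we use the FPTAS of \cite{MH}, whose storage $O(n+1/\varepsilon^4)$ is then linear.

Assume therefore that $n<1/\varepsilon^4$. With $p_{\max}=\max_jp_j\le OPT$, put
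\begin{equation*}
\bar p_j=\Big\lfloor\frac{np_j}{\varepsilon p_{\max}}\Big\rfloor,\qquad a_j=(n+1)\bar p_j+1 .
\end{equation*}
When the label of a vector is divided by $n+1$, the quotient is its rounded profit and the remainder is its cardinality. We may take $s=O(n^3/\varepsilon)=(1/\varepsilon)^{O(1)}$.

Run the algorithm of Theorem \ref{Th:label} for each label whose remainder is at most $k$. Among the zero vector and the returned vectors whose original weight is at most $c$, output one with the largest label. The output is always feasible.

With probability at least $2/3$, the run for the label of a fixed optimal solution returns a vector that is no heavier than that solution. The output then has at least the same rounded profit. The rounding loses at most $\varepsilon p_{\max}\le\varepsilon\,OPT$ in total. We have obtained our main result.

\begin{theorem}\label{Th:kKP}
There is a randomized algorithm for kKP that uses $O(n)$ words and runs in time
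\begin{equation*}
O(n+k/\varepsilon^4)+b^{O(1)}\cdot(1/\varepsilon)^{O(\log\log\log(1/\varepsilon))}.
\end{equation*}
Its output is always feasible, and it is $(1-\varepsilon)$-approximate with probability at least $2/3$.
\end{theorem}

\section{An improved polynomial-space algorithm for integer programs}

Consider the program
\begin{equation}\label{Eq:IP}
\min\{f\cdot x:\ Ax=d,\ x\in\mathbb Z^n_{\ge0}\}
\end{equation}
with integer data, where $A$ has $m$ rows and entries of absolute value at most $\Delta\ge2$. The vectors $f$ and $d$ are given in binary. Assume that an optimal solution exists. Among equal columns we keep only a cheapest one, so $n\le(2\Delta+1)^m$. We first find the support of an optimal solution, and then its entries.

Order integer vectors lexicographically by
\begin{equation*}
\Big(f\cdot x,\ \sum_j2^{j-1}x_j,\ x_1,\ldots,x_n\Big).
\end{equation*}
Let $\hat x$ be the smallest feasible point, $S$ its support and $\gamma=|S|$. The map $y\mapsto Ay$ is injective on the integer vectors $0\le y\le\hat x$. Indeed, if $Ay=Ay'$ with $y\ne y'$, then both points $\hat x\pm(y-y')$ are feasible, and one of them is smaller than $\hat x$.

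\subsection{Finding the support}

Injectivity gives $2^\gamma\le(2\gamma\Delta+1)^m$. Hence $\gamma\le\gamma_0$ for a known integer $\gamma_0=O(m\log(m\Delta))$. This is the argument of Eisenbrand and Shmonin \cite{ES}. Define
\begin{equation*}
a_j=1+(n+1)\sum_{i=1}^m(A_{ij}+\Delta)(2\gamma_0\Delta+1)^{i-1},\qquad w_j=f_j+\|f\|_\infty .
\end{equation*}
We may take $s=(m\Delta)^{O(m)}$.

Let $S'$ be a set with the same label as $S$. Reducing modulo $n+1$ shows that $|S'|=\gamma$. No carries occur in base $2\gamma_0\Delta+1$, so $A\mathbf 1_{S'}=A\mathbf 1_S$. If $\mathbf 1_{S'}$ were lighter than $\mathbf 1_S$ under the tie-breaking of Section \ref{Sect:tech}, then $\hat x-\mathbf 1_S+\mathbf 1_{S'}$ would be a feasible point smaller than $\hat x$.

So $\mathbf 1_S$ is the lightest vector with its label. We run the algorithm of Theorem \ref{Th:label} for every label and discard sets with more than $\gamma_0$ items. With probability at least $2/3$, the set $S$ is among those produced.

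\subsection{Finding the entries}

The next lemma shows that few possibilities remain once $S$ is known. Related bounds for corner polyhedra appear in \cite{ACHO}.

\begin{lemma}\label{Lem:entries}
There is a set $J\subseteq S$ of linearly independent columns such that
\begin{equation*}
\prod_{j\in S\setminus J}(\hat x_j+1)\le(2\gamma_0m\Delta)^m .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $S\ne\varnothing$. By injectivity, the columns in $S$ are nonzero. Let $A'$ consist of a maximal linearly independent set of rows of the submatrix $A_S$. Choose a column basis $J$ of $A'$ that maximizes $|\det A'_J|\prod_{i\in J}\hat x_i$.

By Cramer's rule, each vector $\hat x_jA'_j$, $j\in S$, is a combination of the vectors $\hat x_iA'_i$, $i\in J$, with coefficients in $[-1,1]$. Hence, for integer $0\le y\le\hat x$, we have $A'y=\sum_{i\in J}\lambda_iA'_i$ with $|\lambda_i|\le\gamma\hat x_i$.

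These points are integral and pairwise distinct. The lattice generated by $A'_J$ has $|\det A'_J|\le(m\Delta)^m$ cosets in the integer lattice, and each coset contains at most $\prod_{i\in J}(2\gamma\hat x_i+1)$ of the points. Therefore
\begin{equation*}
\prod_{j\in S}(\hat x_j+1)\le(m\Delta)^m(2\gamma)^m\prod_{i\in J}(\hat x_i+1),
\end{equation*}
which proves the lemma.
\end{proof}

For each candidate support we enumerate all sets $J$ of independent columns, and all positive entries outside $J$ that satisfy the bound of Lemma \ref{Lem:entries}. These entries have $O(m\log(m\Delta))$ binary digits in total, so there are $(m\Delta)^{O(m)}$ choices. The equation $Ax=d$ then determines the entries in $J$. We keep the best feasible integer point found. This takes polynomial space and proves the following.

\begin{theorem}\label{Th:IP}
If (\ref{Eq:IP}) has an optimal solution, then one can be found with probability at least $2/3$ in polynomial space and in time
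\begin{equation*}
(m\Delta)^{O(m\log(\log m+\log\log\Delta))}
\end{equation*}
times a polynomial in the input length.
\end{theorem}

\end{document}
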